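\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
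\newcommand{\ord}{\operatorname{ord}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Selp}{\Sel_{p^\infty}(E/K_\infty)}
\newcommand{\Self}{\Sel_{5^\infty}(E/K_\infty)}

\begin{document}
\title[Positive densities for anticyclotomic Iwasawa invariants]{Positive density results for anticyclotomic Iwasawa invariants of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an imaginary quadratic field $K$ and order the elliptic curves over $\Q$ by height. We prove that a positive proportion of them, bounded below independently of $K$, have trivial Selmer group over the anticyclotomic $\Z_5$-extension of $K$. More generally, this Selmer group is $(\Q_5/\Z_5)^\lambda$ for a positive proportion of ordinary curves if and only if $\lambda$ is even. For more than $5\%$ of all curves its dual is free of rank one over the Iwasawa algebra. We also give partial results at the other odd primes. All the results are unconditional.
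\end{abstract}

\maketitle

\section{Introduction}

B.~Mazur \cite{Maz72} showed that the growth of the Selmer group of an ordinary elliptic curve in a $\Z_p$-extension is governed by a module over the Iwasawa algebra $\Lambda$, and hence by its rank and its invariants $\mu$ and $\lambda$. Over the ground field, the distribution of Selmer and Tate--Shafarevich groups is predicted by the models of C.~Delaunay \cite{Del01} and B.~Poonen--E.~Rains \cite{PR12}. For odd $p$ the main evidence is due to M.~Bhargava--A.~Shankar \cite{BS3,BS5}, who proved that the $p$-Selmer group has average size $p+1$ when $p=3$ or $5$.

The statistical study of the Iwasawa invariants of elliptic curves was taken up by D.~Kundu--A.~Ray \cite{KR21} for the cyclotomic $\Z_p$-extension of $\Q$. J.~Hatley, Kundu and Ray \cite{HKR} then considered the anticyclotomic $\Z_p$-extension $K_\infty$ of an imaginary quadratic field $K$. Their main result for varying $E$ is \cite[Theorem 8.19]{HKR}. For $p\geq5$, it bounds the upper density of the ordinary curves of rank zero over $K$ with $\Selp\neq0$ (subject to a mild condition at $2$ and $3$). The bound is the sum of two explicit local terms and the upper density of the curves with $\Sh(E/K)[p]\neq0$. The last term is estimated only heuristically, so the theorem does not show that $\Selp$ vanishes for a positive proportion of curves. In the indefinite case, where the root number of $E$ over $K$ is $-1$, the problem of varying $E$ is left open in \cite[\S10.4.3]{HKR}.

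Kundu--F.~Sprung \cite{KS} later studied how often the anticyclotomic Selmer group is cotorsion with $\mu=0$, as $p$ or $K$ varies. The closest unconditional result that we know of is cyclotomic: Ray \cite{Ray} deduced from \cite{BS5} that $\mu=\lambda=0$ over the $\Z_5$-extension of $\Q$ for a positive proportion of curves. Density results for curves with large cyclotomic invariants are given in \cite{KR2}.

We prove the following for \emph{every} imaginary quadratic field $K$. All curves counted are defined over $\Q$ and have good ordinary reduction at $p$.
\begin{enumerate}
\item The curves with $\Self=0$ have lower density at least $\delta_0$, where $\delta_0>0$ is an absolute constant (Theorem \ref{thm:main}).
\item The curves with $\Self\simeq(\Q_5/\Z_5)^{\lambda}$ have positive lower density if $\lambda$ is even, and density zero if $\lambda$ is odd. The distribution of $\lambda$ has a tail of at least polynomial size, so its high moments are infinite (Theorem \ref{thm:main}).
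\item For more than $5\%$ of all curves, $\Self^\vee\simeq\Lambda$. Among the indefinite curves satisfying two local conditions, the proportion is at least $3/4$. For $p=3$ the latter proportion is at least $1/2$ (Theorem \ref{thm:indef}).
\item Let $\varepsilon>0$ and let $x$ be large. For all but $O_{K,\varepsilon}(\log x/\log\log x)$ primes $p\leq x^{1/3}$, the proportion of curves of height less than $x$ with $L(E/K,1)\neq0$ and $\Selp\neq0$ is at most $\varepsilon$ (Theorem \ref{thm:varyp}).
\end{enumerate}
Nothing is assumed about Tate--Shafarevich groups, the class number of $K$, or the splitting of $5$ in $K$. One expects the analogues of (1) and (2) to hold for every $p\geq5$. We do not prove this for any given $p\geq7$, where the average size of the $p$-Selmer group is unknown; (4) is our substitute.

The Euler characteristic, which is the tool used in \cite{HKR}, detects whether $\mu$ and $\lambda$ both vanish, but it does not compute them. We use instead a residual Selmer group, in which the Kummer condition is replaced by the unramified condition at the primes that split in $K$. Groups of this kind go back to R.~Greenberg--V.~Vatsal \cite{GV00}; see \cite{PW11} for the anticyclotomic setting. When this group vanishes, $\lambda$ is a sum of local terms. Its elements need not be locally soluble, so the theorem of \cite{BS5} does not apply to it as stated. We extend that theorem by means of T.~Fisher's strong minimisation theorem \cite{Fis13}, and apply the extension to four quadratic twists at once.

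Reversing a root number by a twist is a device of S.~Wong \cite{Won01} and of \cite{BS3}. The comparison of a curve with its twist by $K$, which underlies (3), was used by Bhargava--C.~Skinner \cite{BSk} for $K=\Q(\sqrt{-39})$. The freeness criterion behind (3) is a variant of one due to A.~Matar--J.~Nekov\'a\v{r} \cite{MN19}.

\emph{Organization:} Section \ref{sec:background} fixes notation and recalls the parity theorems that we need. Section \ref{sec:residual} relates the residual Selmer group to the Iwasawa invariants, and Section \ref{sec:average} bounds its average size. The definite and indefinite cases occupy Sections \ref{sec:definite} and \ref{sec:indefinite}. In Section \ref{sec:varyp} the prime $p$ varies as well.

\section{Background and Preliminaries}\label{sec:background}

\subsection{}
Let $p$ be an odd prime and $K$ an imaginary quadratic field of discriminant $D$. Let $K_n$ be the $n$-th layer of $K_\infty/K$, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]$. The Pontryagin dual $\Selp^\vee$ of $\Selp=\varinjlim\Sel_{p^\infty}(E/K_n)$ is a finitely generated $\Lambda$-module. If $\Selp\simeq(\Q_p/\Z_p)^\lambda$ as a group, then this module is torsion, its $\mu$-invariant is $0$, and its $\lambda$-invariant is $\lambda$.

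Let $\Sigma$ be the set of primes $\ell\neq p$ that split in $K$. The extension $K_\infty/K$ is unramified outside $p$. A prime of $K$ above $\ell\neq p$ is finitely decomposed in $K_\infty$ if $\ell\in\Sigma$, and splits completely otherwise \cite{Bri07}. For $\ell\in\Sigma$, let $2s_\ell$ be the number of primes of $K_\infty$ above $\ell$. For an elliptic curve $E_{/\Q}$ with Tamagawa numbers $c_\ell(E)$, put
\[
T(E)=\{\ell\in\Sigma: p\mid c_\ell(E)\},\qquad \tau(E)=2\sum_{\ell\in T(E)}s_\ell .
\]
If $p\geq5$ divides $c_\ell(E)$, then $E$ has split multiplicative reduction at $\ell$ and $\ord_\ell j(E)\leq-p$.

\begin{definition}
We call $E$ \emph{admissible} if it has good ordinary reduction at $p$ and $p\nmid\#\widetilde E(k_v)$ for each prime $v\mid p$ of $K$, where $k_v$ is the residue field.
\end{definition}

Thus we require $a_p(E)\not\equiv0,1\pmod p$, and also $a_p(E)\not\equiv-1\pmod p$ if $p$ is inert in $K$.

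\subsection{}
Write $E^d$ for the quadratic twist of $E$ by $d$, and $W(E/F)$ for the root number over a field $F$. If $F$ is a number field with $E(F)[p]=0$, then $\Sel_p(E/F)=\Sel_{p^\infty}(E/F)[p]$, and the Cassels--Tate pairing gives
\begin{equation}\label{eq:cassels}
\dim\Sel_p(E/F)\equiv\corank_{\Z_p}\Sel_{p^\infty}(E/F)\pmod 2 .
\end{equation}
For $F=\Q$, these numbers are even exactly when $W(E/\Q)=1$ \cite[Theorem 1.4]{DD10}. We also need a special case of \cite[Theorem 7.2]{MR07}.

\begin{theorem}[Mazur--Rubin]\label{thm:MR}
Suppose that $E_{/\Q}$ has good ordinary reduction at $p$ and that $\Sel_{p^\infty}(E/K)$ has odd corank. Then $\corank_{\Z_p}\Sel_{p^\infty}(E/K_n)\geq p^n$ for all $n$.
\end{theorem}

If $E(K)[p]=0$, then $E(K_\infty)[p]=0$, because $\Gamma$ is pro-$p$. In that case $\Sel_{p^\infty}(E/K_n)$ injects into $\Selp$ for all $n$.

\begin{lemma}\label{lem:even}
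Suppose that $E_{/\Q}$ has good ordinary reduction at $p$ and $E(K)[p]=0$. If $\Selp\simeq(\Q_p/\Z_p)^\lambda$, then $\lambda$ is even.
\end{lemma}

\begin{proof}
For large $n$ we have $\lambda=\dim\Sel_p(E/K_n)$. By \eqref{eq:cassels}, $\lambda$ has the parity of the Selmer corank over $K_n$. The non-trivial irreducible $\Q_p$-representations of $\Gal(K_n/K)$ have even dimension, so this is also the parity of the corank over $K$. The latter is even by Theorem \ref{thm:MR}, since the coranks over the $K_n$ are bounded by $\lambda$.
\end{proof}

\section{The residual Selmer group}\label{sec:residual}

\subsection{}
Let $E_{/\Q}$ be an elliptic curve and $w$ a finite prime of a number field $F$. Let $\cK_w\subset H^1(F_w,E[p])$ be the image of the Kummer map, and let $H^1_{\ur}(F_w,E[p])$ be the subgroup of classes that vanish on inertia.

\begin{definition}
Put $\cL_w=H^1_{\ur}(F_w,E[p])$ if $w$ lies above $\Sigma$, and $\cL_w=\cK_w$ otherwise. The \emph{residual Selmer group} $R(E/F)$ consists of the classes in $H^1(F,E[p])$ whose localisation at each finite prime $w$ lies in $\cL_w$.
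\end{definition}

Both $\cK_w$ and $\cL_w$ are their own annihilators under local Tate duality. Since $p$ is odd, taking eigenspaces for $\Gal(K/\Q)$ gives
\begin{equation}\label{eq:split}
R(E/K)=R(E/\Q)\oplus R(E^D/\Q),
\end{equation}
and likewise for $\Sel_p$.

\begin{lemma}\label{lem:local}
Let $w\nmid p$. Then $\cK_w$ and $H^1_{\ur}=H^1_{\ur}(F_w,E[p])$ both have order $\#E(F_w)[p]$. The quotient $\cK_w/(\cK_w\cap H^1_{\ur})$ has dimension $1$ if $p$ divides the Tamagawa number of $E$ at $w$, and is zero otherwise.
\end{lemma}

\begin{proof}
The first assertion is standard. Let $\Phi$ be the geometric component group of the N\'eron model. As $E_0(F_w^{\ur})$ is $p$-divisible, we have $E(F_w^{\ur})/p=\Phi/p$. The quotient in question is therefore the image of $E(F_w)$ in $\Phi/p$. By Lang's theorem, this is the image of the Frobenius-fixed subgroup of $\Phi$, a subgroup whose order is the Tamagawa number. The $p$-part of $\Phi$ is cyclic and Frobenius acts on it by $\pm1$, which gives the result.
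\end{proof}

In particular, if $T(E)=\emptyset$, then $R(E/F)=\Sel_p(E/F)$ for $F=\Q$ and for $F=K_n$. Here we use that, above $\ell\in\Sigma$, the completions of $K_n$ are unramified of odd degree over $\Q_\ell$.

\begin{lemma}\label{lem:parity}
If $E(\Q)[p]=0$, then $(-1)^{\dim R(E/\Q)}=(-1)^{\#T(E)}\,W(E/\Q)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{MR07}, the Selmer groups of the self-dual structures $\cK$ and $\cL$ differ in dimension by $\sum_\ell\dim\cK_\ell/(\cK_\ell\cap\cL_\ell)$ modulo $2$. This sum is $\#T(E)$ by Lemma \ref{lem:local}, and $(-1)^{\dim\Sel_p(E/\Q)}=W(E/\Q)$.
\end{proof}

\subsection{}
We now pass up the tower.

\begin{lemma}\label{lem:control}
If $E$ is admissible and $E(K)[p]=0$, then restriction is an isomorphism $R(E/K)\simeq R(E/K_n)^\Gamma$ for every $n$.
\end{lemma}

\begin{proof}
Put $F=K_n$. Inflation--restriction gives $H^1(K,E[p])\simeq H^1(F,E[p])^\Gamma$. It remains to show, for $w\mid v$, that a class in $H^1(K_v,E[p])$ lies in $\cL_v$ if and only if its restriction lies in $\cL_w$. Above $\Sigma$ this holds because $F_w/K_v$ is unramified. At the other primes $v\nmid p$ we have $F_w=K_v$.

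Let $v\mid p$, and let $C$ be the kernel of the reduction map $E[p]\to\widetilde E[p]$. Since $k_w/k_v$ is a $p$-extension, $\widetilde E(k_w)$ has order prime to $p$. Hence $H^0(F_w,\widetilde E[p])=0$, and
\[
\cK_w\subset\ker\bigl(H^1(F_w,E[p])\to H^1(F_w,\widetilde E[p])\bigr)=H^1(F_w,C).
\]
By duality $H^2(F_w,C)=0$. The local Euler characteristic formula then shows that both sides have dimension $[F_w:\Q_p]+\dim E(F_w)[p]$, so the inclusion is an equality. The same holds over $K_v$. The claim follows because $H^1(K_v,\widetilde E[p])\to H^1(F_w,\widetilde E[p])$ is injective.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that $E$ is admissible and $E(K)[p]=0$.
\begin{enumerate}
\item If $R(E/K)=0$, then $\Selp\simeq(\Q_p/\Z_p)^{\tau(E)}$.
\item If $T(E)=\emptyset$ and $\dim\Sel_p(E/K)=1$, then $\Selp^\vee\simeq\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
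(1) By Lemma \ref{lem:control}, $R(E/K_n)=0$ for all $n$. Let $S$ consist of $p$, $\infty$ and the primes of bad reduction, and let $K_S$ be the maximal extension of $K$ unramified outside $S$. The structure $\cL$ is self-dual, so the Poitou--Tate sequence gives
\begin{align}
H^1(K_S/K_n,E[p])&\xrightarrow{\ \sim\ }\bigoplus_{w\mid S}H^1(K_{n,w},E[p])/\cL_w,\label{eq:PT1}\\
H^2(K_S/K_n,E[p])&\hookrightarrow\bigoplus_{w\mid S}H^2(K_{n,w},E[p]).\label{eq:PT2}
\end{align}
Let $\cH_\infty$, $\cK_\infty$, $\cL_\infty$ and $J_\infty$ be the direct limits over $n$ of the sums over $w\mid S$ of $H^1(K_{n,w},E[p])$, $\cK_w$, $\cL_w$ and $H^1(K_{n,w},E)[p^\infty]$, respectively. Then $J_\infty[p]=\cH_\infty/\cK_\infty$, and $\Selp$ is the kernel of $H^1(K_S/K_\infty,E[p^\infty])\to J_\infty$.

Above $\Sigma$ the local tower is the unramified $\Z_p$-extension, in which every unramified class eventually vanishes. Hence $\cL_\infty\subset\cK_\infty$, and
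\[
\cK_\infty/\cL_\infty=\varinjlim_n\bigoplus_{w\mid S}\cK_w/(\cK_w\cap\cL_w).
\]
The transition maps are injective, and by Lemma \ref{lem:local} the $n$-th term has dimension $\tau(E)$ for large $n$. By \eqref{eq:PT1} we have $H^1(K_S/K_\infty,E[p])\simeq\cH_\infty/\cL_\infty$. It follows that
\begin{equation}\label{eq:surj}
H^1(K_S/K_\infty,E[p])\longrightarrow J_\infty[p]
\end{equation}
is surjective, and that its kernel $\Selp[p]$ has dimension $\tau(E)$.

It remains to prove that $\Selp$ is divisible. Take $\xi\in\Sel_{p^\infty}(E/K_n)$. Its localisations lie in the divisible groups $E(K_{n,w})\otimes\Q_p/\Z_p$. So its image under the connecting map to $H^2(K_S/K_n,E[p])$ is locally trivial, and hence zero by \eqref{eq:PT2}. Thus $\xi=p\eta$ with $\eta\in H^1(K_S/K_\infty,E[p^\infty])$. The image of $\eta$ in $J_\infty$ is killed by $p$. Since \eqref{eq:surj} is surjective, we can alter $\eta$ by a class killed by $p$ so that it lies in $\Selp$.

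(2) Here $R(E/K_n)=\Sel_p(E/K_n)$, so Lemma \ref{lem:control} shows that $\Selp[p]^\Gamma$ has dimension $1$. By Nakayama's lemma, $\Selp^\vee$ is a cyclic $\Lambda$-module. By \eqref{eq:cassels} and Theorem \ref{thm:MR}, it has quotients of arbitrarily large $\Z_p$-rank. So it is not torsion, and is therefore isomorphic to $\Lambda$.
\end{proof}

\section{The average size of the residual Selmer group}\label{sec:average}

\subsection{}
For each prime $\ell$, put $M_\ell=\Z_\ell^2\setminus(\ell^4\Z_\ell\times\ell^6\Z_\ell)$. Each elliptic curve over $\Q$ has a unique equation $E_{A,B}:Y^2=X^3+AX+B$ with $(A,B)\in M_\ell$ for all $\ell$. Put
\[
\Delta=-16(4A^3+27B^2),\qquad H(E_{A,B})=\max(4|A|^3,27B^2).
\]
This is the height of \cite{BS5}. It is within a bounded factor of the height in \cite{HKR}, so statements about positive or zero density hold for both. Let $\cE$ be the set of all curves. For $\cF\subset\cE$, let $\cF(x)$ be the set of its members of height less than $x$. Densities are taken relative to $\#\cE(x)$, which is asymptotic to a constant times $x^{5/6}$.

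By W.~Duke \cite{Duk97}, outside a set of density zero the representation on $E[p]$ is surjective for every $p$. For such $E$, no quadratic twist has a point of order $p$ over $K$. We discard the other curves when convenient.

Give $\{\pm1\}\times\prod_\ell M_\ell$ the product probability measure $\nu$, where each $M_\ell$ has normalised Haar measure and $+1$, $-1$ have masses $1/5$, $4/5$. A curve determines a point of this space, with first coordinate $\sgn\Delta$. A \emph{box} is a product $U_\infty\times\prod U_\ell$ of compact open sets with $U_\ell=M_\ell$ for almost all $\ell$. We use the same symbol for a subset of this space and for the set of curves in it. By \cite[Theorem 3.17]{BS2}, a box $\cB$ has density $\nu(\cB)$, and
\begin{equation}\label{eq:tail}
\{E:\ell^2\mid\Delta\text{ for some }\ell>M\}\ \text{ has upper density tending to $0$ as }M\to\infty .
\end{equation}

\begin{definition}
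A \emph{local function} is a product $g_\infty(\sgn\Delta)\prod_\ell g_\ell(A,B)$ of functions with values in $\{0,\pm1\}$, such that each $g_\ell$ is locally constant on $M_\ell\setminus\{\Delta=0\}$, and $g_\ell=1$ on $\{\ell^2\nmid\Delta\}$ for all large $\ell$. A \emph{family} is the set on which finitely many local functions take prescribed values.
\end{definition}

We say that $f:\cE\to\mathbb{R}_{\geq0}$ has \emph{mean at most $c$} on $\cF$ if $\sum_{E\in\cF(x)}f(E)\leq c\,\#\cF(x)+o(x^{5/6})$.

\begin{lemma}\label{lem:family}
A family $\cF$ has density $\nu(\cF)$. If $f$ is bounded and has mean at most $c$ on every box, then $E\mapsto f(E^d)$ has mean at most $c$ on $\cF$, for every integer $d\neq0$.
\end{lemma}

\begin{proof}
Remove the points at which $\ell^2\mid\Delta$ for some $\ell>M$, or $\ell^N\mid\Delta$ for some $\ell\leq M$. If $M$ and then $N$ are large, the set removed has small measure and, by \eqref{eq:tail}, small upper density. Away from it, $\cF$ agrees with a finite disjoint union of boxes. This proves the first claim. As $f$ is bounded, it also reduces the second to the case of a box.

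We may assume that $d$ is square-free. Let $u$ be the product of the primes $\ell\mid d$ with $\ell^2\mid A$ and $\ell^3\mid B$. After subdividing the box, $u$ is constant. With $t=d/u^2$, twisting by $d$ is then the map $(A,B)\mapsto(t^2A,t^3B)$. This is a bijection onto another box, and it multiplies all heights by $t^6$.
\end{proof}

For a number field $F$, put $W_\ell(E/F)=\prod_{v\mid\ell}W(E/F_v)$. Local root numbers and Tamagawa numbers are locally constant in $(A,B)$; see \cite[\S3]{DD11}.

\begin{lemma}\label{lem:root}
Let $F$ be an imaginary quadratic field of discriminant $D_F$, and put $\epsilon_{F,\ell}=(\Delta,D_F)_\ell\,W_\ell(E/F)$, where $(\ ,\ )_\ell$ is the Hilbert symbol. Then
\[
W(E/F)=-\sgn(\Delta)\prod_\ell\epsilon_{F,\ell},
\]
and the right side is a local function.
\end{lemma}

\begin{proof}
The complex place has root number $-1$, and $\prod_\ell(\Delta,D_F)_\ell=\sgn\Delta$ by Hilbert reciprocity. Now suppose that $\ell\nmid 6D_F$ and $\ell^2\nmid\Delta$. If $\ell\mid\Delta$ and $\ell$ is inert in $F$, then $E$ has split multiplicative reduction over $F_\ell$, and both factors of $\epsilon_{F,\ell}$ are $-1$. In all other cases both are $1$.
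\end{proof}

\subsection{}
In this subsection $p=5$. Let $V$ be the space of $5\times5$ alternating matrices of linear forms in five variables. It carries an action of $\GL_5\times\GL_5$. Put $\det(g_1,g_2)=(\det g_1)^2\det g_2$, and let $G$ be the kernel of $\det$ modulo the scalars $(t,t^{-2})$. The group $G$ has class number one over $\Q$. It has invariants $A(v)$ and $B(v)$. When $\Delta(v)\neq0$, the $4\times4$ Pfaffians of $v$ cut out a genus one curve $C_v\subset\mathbb{P}^4$, which is a $5$-covering of $E_{A(v),B(v)}$. We use the following results; \cite[\S4.1]{BSk} contains a summary of the method.

\begin{itemize}
\item[(G1)] Let $k$ be a field of characteristic $0$ and $E=E_{A,B}$ an elliptic curve over $k$. The $G(k)$-orbits with invariants $(A,B)$ correspond, compatibly with field extension, to the classes $\xi\in H^1(k,E[5])$ whose obstruction $\operatorname{Ob}(\xi)\in\operatorname{Br}(k)[5]$ vanishes. Their stabilisers are isomorphic to $E(k)[5]$. The map $\operatorname{Ob}$ vanishes on the Kummer image, and is a quadratic form whose bilinear form is the cup product. See \cite[\S4.4]{BH16}, \cite{CFOSS} and \cite{ONe02}.
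\item[(G2)] If $v\in V(\Q_\ell)$ and $C_v$ has a point over an unramified extension of $\Q_\ell$, then some $g\in\GL_5(\Q_\ell)^2$ carries $v$ to an element of $V(\Z_\ell)$ whose discriminant has the same valuation as the minimal discriminant of the Jacobian \cite[Theorem 2.1(ii)]{Fis13}.
\item[(G3)] Let $\phi_\ell:V(\Z_\ell)\to[0,1]$ be $G(\Z_\ell)$-invariant and locally constant on $\{\Delta\neq0\}$, with $\phi_\ell=1$ on $\{\ell^2\nmid\Delta\}$ for all large $\ell$. Count the $G(\Z)$-orbits in $V(\Z)$ with height less than $x$, non-zero discriminant of a given sign, and non-zero class $\xi$, with the weights $\prod_\ell\phi_\ell$. The total is $\bigl(C\prod_\ell\int\phi_\ell+o(1)\bigr)x^{5/6}$, where $C$ depends only on the sign \cite[Theorem 29]{BS5}.
\end{itemize}

\begin{proposition}\label{prop:average}
Let $\Sigma_0$ be a finite set of primes different from $5$. Define $R_0(E)\subset H^1(\Q,E[5])$ by the unramified condition at $\Sigma_0$ and the Kummer condition elsewhere. For every box $\cB$,
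\[
\sum_{E\in\cB(x),\ E(\Q)[5]=0}\bigl(\#R_0(E)-1\bigr)\leq5\,\#\cB(x)+o(x^{5/6}).
\]
\end{proposition}

\begin{proof}
Write $\cB=U_\infty\times\prod U_\ell$, and let $\cL^0_\ell(E)$ be the local condition defining $R_0(E)$. The case $\Sigma_0=\emptyset$ is \cite[Theorem 31]{BS5}. We check that the weighted count in its proof still applies, and has the same main term.

\emph{Step 1: integral representatives.} Unramified classes have trivial cup product with each other. By (G1), $\operatorname{Ob}$ therefore vanishes on $\cL^0_\ell(E)$ for every $\ell$. By the Hasse principle for $\operatorname{Br}(\Q)$, it vanishes on $R_0(E)$. So all these classes correspond to orbits.

Let $v\in V(\Q_\ell)$ represent a class in $\cL^0_\ell(E_{A,B})$, where $(A,B)\in U_\ell$. Then $C_v$ has a point over an unramified extension, and we may take $g$ as in (G2). We have $\Delta(gv)=(\det g)^{12}\Delta(v)$, and $\Delta(v)$ is the discriminant of an integral Weierstrass equation. Hence $(\det g)^{-1}\in\Z_\ell$. Put $h=(1,\operatorname{diag}((\det g)^{-1},1,1,1,1))$. Then $hg\in G(\Q_\ell)$ and $hgv\in V(\Z_\ell)$. So the orbit of $v$ meets $V(\Z_\ell)$.

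\emph{Step 2: weights.} For $v\in V(\Z_\ell)$ with $\Delta(v)\neq0$, let $m_\ell(v)$ be the number of cosets $g\in G(\Z_\ell)\backslash G(\Q_\ell)$ with $gv\in V(\Z_\ell)$. This number is finite and locally constant, since $G$ acts properly on $\{\Delta\neq0\}$. Put $\phi_\ell(v)=1/m_\ell(v)$ if the invariants of $v$ lie in $U_\ell$ and its class lies in $\cL^0_\ell$. Put $\phi_\ell(v)=0$ otherwise.

For $\ell\notin\Sigma_0$ these are the weights of \cite[\S4]{BS5}, which satisfy the hypotheses of (G3). Let $\ell\in\Sigma_0$. The class of $v$ is that of the $E[5]$-torsor formed by the $25$ hyperflexes of $C_v$. It is unramified exactly when some hyperflex is defined over $\Q_\ell^{\ur}$. The hyperflexes form a finite \'etale cover of $\{\Delta\neq0\}$, so this condition is locally constant by Krasner's lemma. Thus (G3) applies.

Suppose that $E\in\cB$ and $E(\Q)[5]=0$. By Step 1 and the class number one property, the orbit attached to a class in $R_0(E)$ contains some $v\in V(\Z)$, and its integral points form exactly $\prod_\ell m_\ell(v)$ orbits under $G(\Z)$. Each non-zero class thus contributes $1$ to the weighted count. So that count is an upper bound for the sum in the proposition.

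\emph{Step 3: local integrals.} For any local section $s$ of the invariant map, the map $(g,A,B)\mapsto g\cdot s(A,B)$ has constant Jacobian, independent of $s$ \cite[\S3]{BS5}. The elements of $G(\Q_\ell)$ that carry an integral $v$ into $V(\Z_\ell)$ form a set of volume $m_\ell(v)\operatorname{vol}G(\Z_\ell)$. They reach each integral point of the orbit $\#E(\Q_\ell)[5]$ times. By Step 1, every class in $\cL^0_\ell$ has an integral representative. Hence, as in \cite[Proposition 33]{BS5},
\[
\int_{V(\Z_\ell)}\phi_\ell=\kappa_\ell\int_{U_\ell}\frac{\#\cL^0_\ell(E_{A,B})}{\#E_{A,B}(\Q_\ell)[5]}\,dA\,dB,
\]
where $\kappa_\ell$ depends only on $\ell$. By Lemma \ref{lem:local}, the integrand does not depend on $\Sigma_0$. The main term in (G3) is therefore the same as for $\Sigma_0=\emptyset$. In that case it is evaluated in the proof of \cite[Theorem 31]{BS5}, and equals $5\,\#\cB(x)+o(x^{5/6})$.
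\end{proof}

\begin{corollary}\label{cor:mean}
Let $p=5$ and $d\neq0$. The function $E\mapsto\min(\#R(E^d/\Q),25)$ has mean at most $6$ on every family.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:family}, we may take $d=1$ and the family to be a box. Let $\Sigma_0=\{\ell\in\Sigma:\ell\leq M\}$. By Lemma \ref{lem:local}, $R(E/\Q)=R_0(E)$ unless $\ell^2\mid\Delta$ for some $\ell>M$. The function is bounded, so the claim follows from Proposition \ref{prop:average} and \eqref{eq:tail} on letting $M\to\infty$.
\end{proof}

\section{Results for varying elliptic curves: the definite case}\label{sec:definite}

Throughout this section $p=5$.

\subsection{}
If $D$ has an odd prime factor, let $q$ be such a factor and put $d=-1$. Otherwise, put $q=11$ and $d=-11$. Let $K'=\Q(\sqrt d)$ and $L=KK'$. In both cases $d$ is a square in $\Q_5$, and $q$ ramifies in exactly one of $K$ and $K'$. Fix a finite set $P$, possibly empty, of primes $\ell>5$ that split completely in $L$.

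\begin{lemma}\label{lem:construct}
There is a family $\cF$ with $\nu(\cF)\geq\delta_1\prod_{\ell\in P}(4\ell^5)^{-1}$, where $\delta_1>0$ is absolute, such that the following hold for all $E\in\cF$.
\begin{enumerate}
\item $E$ and $E^d$ are admissible.
\item $T(E')=P$ for each $E'\in\{E,E^D,E^d,E^{dD}\}$.
\item $W(E/\Q)=W(E^D/\Q)=-W(E^d/\Q)=-W(E^{dD}/\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the family defined by the following conditions:
\begin{itemize}
\item $E$ is admissible and has good reduction at $2$, and $q\nmid\Delta$;
\item for $\ell\in P$, the reduction at $\ell$ is split multiplicative and $\ord_\ell\Delta=5$;
\item $\ell^2\nmid\Delta$ for $\ell\notin P\cup\{2,5,q\}$.
\end{itemize}
The condition at $\ell\in P$ has measure at least $(\ell-1)^2/(2\ell^7)\geq(4\ell^5)^{-1}$. The condition $q\nmid\Delta$ has measure at least $2/3$. For odd $\ell$, the condition $\ell^2\nmid\Delta$ has measure at least $1-3\ell^{-2}$. The conditions at $2$ and $5$ are open and non-empty, and have only finitely many possible forms. So $\nu(\mathcal U)\gg\prod_{\ell\in P}(4\ell^5)^{-1}$, with an absolute implied constant.

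Property (1) holds on $\mathcal U$ because $E\simeq E^d$ over $\Q_5$. Property (2) holds because the four curves are isomorphic over $\Q_\ell$ for $\ell\in P$, while $\ord_\ell j(E)\geq-1$ for $\ell\notin P$. Let $\cF\subset\mathcal U$ be defined by
\[
W(E/L)=1,\qquad W(E/K)W(E/K')=-1,\qquad W(E/K)=1 .
\]
Root numbers over $K$, $K'$ and $L$ are products of root numbers of the corresponding twists over $\Q$, so these equations give (3). We bound their probabilities in turn, for the product measure $\nu$ conditioned on $\mathcal U$.

The field $L$ has two complex places, so $W(E/L)=\prod_\ell W_\ell(E/L)$. A factor equals $1$ if $E$ has good reduction at $\ell$. It also equals $1$ if $\ell$ is unramified in $L$, because there is then an even number of conjugate primes above $\ell$. Only the primes $\ell\mid D$ outside $\{2,5,q\}$ remain. Their factors are independent signs, and each is $1$ with probability at least $1-1/\ell\geq1/2$. Hence $W(E/L)=1$ with probability at least $1/2$. This event does not involve the coordinates at $q$ and $\infty$.

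By Lemma \ref{lem:root}, $W(E/K)W(E/K')=\prod_\ell\epsilon_{K,\ell}\epsilon_{K',\ell}$. This does not involve the coordinate at $\infty$, and its factor at $q$ is the Legendre symbol $(\frac{\Delta}{q})$. If $q\neq5$, each value of the symbol has probability $1/2$, since half of the separable cubics $X^3+AX+B$ over $\F_q$ have square discriminant. If $q=5$, then $5$ ramifies in $K$. The classes $(A,B)\equiv(1,0)$ and $(2,0)\pmod5$ have $a_5=2$ and $4$, so they are admissible, and they give opposite symbols. In all cases the second equation has probability at least $1/25$, whatever the coordinates away from $q$ are.

Finally, once all finite coordinates are fixed, exactly one value of $\sgn\Delta$ gives $W(E/K)=1$. That value has probability at least $1/5$. Therefore $\nu(\cF)\geq\nu(\mathcal U)/250$.
\end{proof}

\begin{proposition}\label{prop:definite}
There is an absolute constant $\delta_0>0$ such that the admissible curves with $E(K)[5]=0$, $R(E/K)=0$ and $T(E)=P$ have lower density at least $\delta_0\prod_{\ell\in P}(4\ell^5)^{-1}$. For all these curves,
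\[
\Self\simeq(\Q_5/\Z_5)^\lambda,\qquad\lambda=2\sum_{\ell\in P}s_\ell .
\]
\end{proposition}

\begin{proof}
Take $\cF$ as in Lemma \ref{lem:construct}. Put $f(E)=\min(\#R(E/\Q),25)$ and
\[
\Psi(E)=f(E)+f(E^D)+f(E^d)+f(E^{dD}).
\]
By Corollary \ref{cor:mean}, $\Psi$ has mean at most $24$ on $\cF$. Consider the pairs $\{E,E^D\}$ and $\{E^d,E^{dD}\}$. By Lemmas \ref{lem:parity} and \ref{lem:construct}, both residual Selmer groups have odd dimension for one pair, and both have even dimension for the other.

The odd pair contributes at least $10$ to $\Psi(E)$. The even pair contributes $2$ if both of its groups vanish, and at least $26$ otherwise. Let $\beta$ be the proportion of $E\in\cF(x)$ in the latter case. Then $12+24\beta\leq24+o(1)$, so $\beta\leq1/2+o(1)$.

By \eqref{eq:split}, for at least $(1/2-o(1))\#\cF(x)$ curves $E\in\cF(x)$, either $R(E/K)=0$ or $R(E^d/K)=0$. Each curve obtained in this way arises at most twice and has height less than $11^6x$. We may therefore take $\delta_0=\delta_1/(4\cdot11^5)$. The last assertion is Proposition \ref{prop:structure}(1).
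\end{proof}

\subsection{}
Suitable choices of $P$ now give the main result.

\begin{theorem}\label{thm:main}
Let $K$ be an imaginary quadratic field and $K_\infty$ its anticyclotomic $\Z_5$-extension. For $\lambda\geq0$, let $\mathcal Z_\lambda$ be the set of elliptic curves $E_{/\Q}$ with good ordinary reduction at $5$ and $\Self\simeq(\Q_5/\Z_5)^\lambda$.
\begin{enumerate}
\item The set $\mathcal Z_0$ has lower density at least $\delta_0$, an absolute positive constant.
\item The set $\mathcal Z_\lambda$ has positive lower density if $\lambda$ is even, and density zero if $\lambda$ is odd.
\item There is an absolute constant $C$ such that $\bigcup_{\lambda\geq t}\mathcal Z_\lambda$ has lower density $\gg_K t^{-C}$ for $t\geq1$. Consequently, for every $r>C$,
\[
\lim_{x\to\infty}\frac1{\#\cE(x)}\sum_{\lambda}\lambda^r\,\#\mathcal Z_\lambda(x)=\infty .
\]
\end{enumerate}
\end{theorem}

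\begin{proof}
(1) Take $P=\emptyset$ in Proposition \ref{prop:definite}.

(2) The extension $K_1L/\Q$ is Galois, and $\Gal(K_1L/L)\simeq\Gal(K_1/K)$ has order $5$. By Chebotarev's theorem, there are infinitely many primes $\ell$ whose Frobenius generates this subgroup. They split completely in $L$ and have $s_\ell=1$. For even $\lambda$, let $P$ consist of $\lambda/2$ such primes. For odd $\lambda$, Lemma \ref{lem:even} shows that every $E\in\mathcal Z_\lambda$ has $E(K)[5]\neq0$, and these curves have density zero.

(3) The field $K_nL$ is Galois over $\Q$. It is abelian over $K$, of conductor dividing $44\cdot5^{n+1}$. For such a field, the least rational prime that splits completely is bounded by a constant, depending on $K$, times an absolute power of the norm of the conductor \cite[Theorem 1.1]{TZ17}. So there is a prime $\ell\ll_K5^{C'n}$ that splits completely in $K_nL$, with $C'$ absolute. For large $n$ we have $\ell>5$, because $5$ ramifies in $K_n$ and $s_2$, $s_3$ are finite when defined.

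Take $P=\{\ell\}$. Since $s_\ell\geq5^n$, we obtain $\lambda\geq5^n$ on a set of lower density $\gg_K5^{-5C'n}$. This proves the first claim with $C=5C'$. The lower limit of the $r$-th moment is then $\gg_K t^{r-C}$ for every $t$, which proves the second.
\end{proof}

\begin{remark}\label{rem:rankzero}
The curves found in (1) have $\Sel_5(E/K)=R(E/K)=0$. So they have rank zero over $K$, and they belong to the set denoted $\mathcal Z_K$ in \cite[\S8.2]{HKR}.
\end{remark}

\begin{remark}
The argument just fails for $p=3$. The inequality in the proof of Proposition \ref{prop:definite} would become $8+8\beta\leq16$, which gives no information.
\end{remark}

\section{Results for varying elliptic curves: the indefinite case}\label{sec:indefinite}

Let $\mathcal I_p$ be the set of admissible curves with $T(E)=\emptyset$ and $W(E/K)=-1$. It is a family, by Lemma \ref{lem:root}. We do not require the primes of bad reduction to split in $K$, and for this reason $\mathcal I_p$ need not be sparse.

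\begin{theorem}\label{thm:indef}
Let $p\in\{3,5\}$ and let $K$ be an imaginary quadratic field. In every family $\cF\subset\mathcal I_p$ of positive density, the curves with $\Selp^\vee\simeq\Lambda$ have relative lower density at least $(p-2)/(p-1)$.

Among all elliptic curves over $\Q$, those with good ordinary reduction at $p$ and $\Selp^\vee\simeq\Lambda$ have lower density greater than $0.05$ if $p=5$. They have positive lower density if $p=3$ and $3$ is not inert in $K$.
\end{theorem}

\begin{proof}
Put $f(E)=\min(\#\Sel_p(E/\Q),p^3)$. The average size of $\Sel_p(E/\Q)$ on a box is $p+1$ \cite{BS3,BS5}. By Lemma \ref{lem:family}, $f(E)+f(E^D)$ has mean at most $2(p+1)$ on $\cF$.

For $E\in\cF$ with $E(K)[p]=0$, the dimension of $\Sel_p(E/K)$ is odd. If it is $1$, then $f(E)+f(E^D)=p+1$. Otherwise $f(E)+f(E^D)\geq p^2+p$. The proportion $\beta$ of curves in $\cF(x)$ of the second kind therefore satisfies $(p^2-1)\beta\leq p+1+o(1)$. The first assertion now follows from Proposition \ref{prop:structure}(2).

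By Lemma \ref{lem:root}, for fixed finite coordinates exactly one sign of $\Delta$ gives $W(E/K)=-1$. Hence
\[
\nu(\mathcal I_p)\geq\frac15\,\nu(E\text{ is admissible})\prod_{\ell\neq p}\nu\bigl(p\nmid c_\ell(E)\bigr).
\]
The infinite product is positive. If $p=3$ is not inert, then the curves with good reduction and $a_3=-1$ are admissible, so $\nu(\mathcal I_3)>0$.

Let $p=5$. If $A\equiv\pm1\pmod5$, then $5\nmid\Delta$ and $a_5\equiv2A\equiv\pm2\pmod 5$. So the admissible curves have measure at least $2/5$. If $5\mid c_\ell(E)$, then
\[
1+\frac{27B^2}{4A^3}=\frac{1728}{j(E)}\in\ell^5\Z_\ell .
\]
For fixed $A$, this confines $B$ to at most four cosets of $1+\ell^5\Z_\ell$. The infinite product is therefore at least $1-\sum_{\ell\neq5}4\ell^{-5}(1-\ell^{-10})^{-1}>0.85$. The required lower density is at least $\frac34\cdot\frac15\cdot\frac25\cdot0.85=0.051$.
\end{proof}

\section{Results for varying elliptic curves and varying prime $p$}\label{sec:varyp}

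We now fix only $K$. The following result removes the Tate--Shafarevich term from the estimate of \cite{HKR}, for curves of analytic rank zero. The price is a small set of exceptional primes, which may depend on $x$.

\begin{theorem}\label{thm:varyp}
Let $\varepsilon>0$ and let $x$ be large. Call an odd prime $p\leq x^{1/3}$ \emph{exceptional} if more than $\varepsilon\,\#\cE(x)$ curves $E\in\cE(x)$ satisfy $L(E/K,1)\neq0$ and either are not admissible at $p$ or have $\Selp\neq0$. Then there are $O_{K,\varepsilon}(\log x/\log\log x)$ exceptional primes.
\end{theorem}

\begin{proof}
Discard the curves for which some mod $p$ representation is not surjective, and those with additive reduction at a prime greater than $M$. By \cite{Duk97} and \eqref{eq:tail}, for suitable $M=M(\varepsilon)$ this removes at most $\frac\varepsilon4\#\cE(x)$ curves. Let $E$ be a remaining curve with $L(E/K,1)\neq0$, and let $E'\in\{E,E^D\}$.

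The curve $E'$ is alone in its isogeny class, so it is optimal and has no rational torsion. H.~Pasten \cite[\S10]{Pas24} proved that the Manin constant is bounded on the optimal curves that are semistable outside a fixed finite set of primes. So the Manin constant $m(E')$ is $O_{K,\varepsilon}(1)$. By the Manin--Drinfeld theorem, the cusp $0$ maps to a rational torsion point, hence to the origin. Therefore
\[
n(E')=2\,m(E')\,L(E',1)/\Omega(E')
\]
is a non-zero integer, where $\Omega(E')$ is the real N\'eron period. The conductor of $E'$ is $O_K(x)$, so $L(E',1)\ll_Kx^{1/2}$. The period integral gives $\Omega(E')\gg_Kx^{-1/12}$. Thus $n(E)n(E^D)\ll_{K,\varepsilon}x^2$, and this integer has $O_{K,\varepsilon}(\log x/\log\log x)$ distinct prime factors.

Suppose that $p\geq7$, that $p\nmid D\,n(E)n(E^D)$, and that $E$ is admissible at $p$. Then $E'$ has good ordinary reduction at $p$, and its $p$-adic representation is surjective. Kato's theorem \cite[Theorem 17.4]{Kat04} and the Euler characteristic formula \cite[Theorem 4.1]{Gre99} show that $\Sel_{p^\infty}(E'/\Q)$ is finite and that
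\[
\ord_p\Bigl(\#\Sel_{p^\infty}(E'/\Q)\prod_\ell c_\ell(E')\Bigr)\leq\ord_p\frac{L(E',1)}{\Omega(E')}\leq0 .
\]
Hence $T(E)=\emptyset$ and $R(E/K)=0$. By Proposition \ref{prop:structure}(1), $\Selp=0$.

For $p\geq7$, a curve is admissible unless $p\mid\Delta$ or $a_p\in\{0,\pm1\}$. By Deuring's class number formula, this excludes $O(p^{3/2}\log^2p)$ classes $(A,B)$ modulo $p$. Since $p\leq x^{1/3}$, each class contains $O(x^{5/6}p^{-2})$ curves of $\cE(x)$. So once $p$ exceeds a bound $p_0(K,\varepsilon)\geq\max(7,|D|)$, at most $\frac\varepsilon4\#\cE(x)$ curves are not admissible.

An exceptional prime $p>p_0$ must therefore divide $n(E)n(E^D)$ for at least $\frac\varepsilon2\#\cE(x)$ of the remaining curves. Counting the pairs $(p,E)$ with this divisibility proves the theorem.
\end{proof}

\begin{corollary}
Suppose that $5\nmid D$, and let $x$ be large. For all but $O_K(\log x/\log\log x)$ primes $p\leq x^{1/3}$, at least $\frac12\delta_0\,\#\cE(x)$ curves in $\cE(x)$ have good ordinary reduction at $p$ and $\Selp=0$.
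\end{corollary}

\begin{proof}
Outside a set of density zero, $E[5]$ is irreducible and there is a prime $\ell\nmid30D$ with $\ord_\ell\Delta=1$. At this prime, $E$ and $E^D$ have multiplicative reduction and ramified $5$-torsion. For a curve with these properties and good ordinary reduction at $5$, the vanishing of the $5$-Selmer group implies that the central $L$-value is non-zero \cite[Theorem 2]{SU14}. As $5\nmid D$, this applies to both $E$ and $E^D$ for almost all curves $E$ in Remark \ref{rem:rankzero}. So the curves with $L(E/K,1)\neq0$ have lower density at least $\delta_0$. Now apply Theorem \ref{thm:varyp} with $\varepsilon=\delta_0/4$.
\end{proof}

\end{document}
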